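\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.3in,left=1.2in,right=1.2in]{geometry}
\usepackage[round,semicolon]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{Innovation Incentives of Ad-Supported Platforms\\ with Multidimensional Private Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Users of an ad-supported platform differ in the content they like and the ads they mind. Advertisers and creators have private information too. Optimal mechanisms for such markets are generally unknown. We prove that they share a common structure when types are independent across participants and have log-concave densities: Virtual values can be chosen so that each participant's virtual value falls in any set at least $1/e$ times as often as her type does. This holds for any number of participants, in any dimension, and for any technology. As a result, a platform that screens consumers sells every contract in at least $1/e$ of its efficient quantity. It also captures at least $1/e$ of the first-best value of every innovation that leaves its old options available. When that value comes from interactions among $k$ participants, the share is $e^{-k}$. These constants are sharp.
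\end{abstract}

\section{Introduction}

Does a platform that lives on both subscriptions and advertising have adequate incentives to improve its service? \citet*{ijk}, hereafter IJK, give a reason for doubt. In their model, profitable ads lead the platform to serve consumers with negative virtual values. Better content for these consumers raises information rents, and the return to quality can vanish even though every consumer values it.

Their analysis requires that a single number describe a consumer's taste for all content and her aversion to all ads, and that nobody else have private information. Without these restrictions there is no formula for virtual values. Even for two goods and one buyer, the optimal menu can contain a continuum of lotteries \citep*{ddt}. An investment incentive is the difference between the values of two such problems, so approximating each value within a constant factor says nothing about it.

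In this paper, we bound that difference without solving either problem. The platform deals with any number of consumers, advertisers, and creators. Each has a private type of any dimension, drawn independently from a log-concave density. The set of feasible outcomes is an arbitrary finite set, and the platform may use any Bayesian incentive-compatible mechanism.

Our first main result (Theorem~\ref{thm:main}) concerns the distribution of virtual values. By duality, optimal profit is the first-best surplus of a fictitious population in which virtual values replace types. We show that \emph{the fictitious population contains a copy of the real one, scaled by $1/e$}. The remaining fraction $1-1/e$ may depend on the technology in a complicated way, but no region of the type space can be missing. An immediate implication is that every efficient combination of content and ads is sold, in at least $1/e$ of its efficient quantity (Corollary~\ref{cor:shares}).

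Our second main result (Theorem~\ref{thm:innov}) concerns innovation. Suppose the platform obtains new content, a new ad format, lower costs, or higher ad revenue, and keeps its old options. Its gain is at least the first-best gain in a market where each participant keeps her type with probability $1/e$ and otherwise receives the least favorable type. If only consumers have private information, the platform therefore captures at least $1/e$ of the first-best value of \emph{every} innovation, however profitable its existing ads are. With privately informed advertisers, it captures at least $e^{-2}$ of the value of a new service, however many advertisers compete for the slots. With privately informed creators as well, it captures at least $e^{-3}$.

These results locate the source of IJK's finding. In their model, an upgrade \emph{replaces} the old item and so removes a screening instrument. If the old version remains available, an upgrade is at least as profitable with ads as without them (Proposition~\ref{prop:quality}). With two-dimensional types, it can be strictly more profitable even under replacement.

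\section{Related Literature}

\paragraph{Multidimensional Screening.}
Following \citet{armstrong} and \citet{rc}, the literature has characterized optimal mechanisms by duality. That optimal revenue is the smallest expected virtual surplus is known from \citet*{cdw} for finite type spaces and from \citet*{kstz} for multi-item auctions with continuous types; see also \citet*{ddt}. We borrow this idea. Our contribution is the restriction on the distribution of virtual values, which to our knowledge is new. The closest result on distortions is due to \citet{cg}. For one buyer and costless production, they show that a bundle that is uniquely best for some type must be sold to a positive mass of buyers. They need no log-concavity, whereas we obtain a sharp quantity and allow costs and many participants. \citet*{bcwwx} bound the gains from trade of a budget-balanced planner in multidimensional markets, which is a different objective from ours.

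\paragraph{Appropriability.}
The comparison of private and social returns to innovation goes back to \citet{arrow}, whose first-best benchmark we use, and \citet{spence}. For one product with log-concave demand, monopoly profit is at least $1/e$ of first-best surplus \citep{ar}. \citet*{dry} obtain the same constant in auctions with one-dimensional types and monotone hazard rates, and \citet{ky} study general one-dimensional environments. These are bounds on the level of profit. A bound on all of its increments is stronger, and monotone hazard rates do not suffice for it (Example~\ref{ex:mhr}). Our proof uses two classical facts. Log-concave types generate log-concave demands \citep{cn}, and optimal margins discourage all demands in the same proportion \citep{ramsey}. \citet{av} identify demand systems in which monopoly quantities are exactly proportional to efficient ones.

\paragraph{Advertising-Funded Platforms.}
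IJK write down a two-dimensional version of their model but do not analyze it, and they leave strategic content providers and competition open. \citet{param} studies two-dimensional types with one good and one ad, and gives conditions under which three posted-price menus are optimal. \citet{yang} gives conditions under which a principal does not use costly screening instruments. We ask instead what all optimal mechanisms have in common.

\section{Model}\label{sec:model}

\paragraph{Participants.}
There are participants $n=1,\dots,N$. Participant $n$ privately knows her type $\theta_n\in\R^{\ell_n}$. Types are independent across participants, and each has a log-concave density on $\R^{\ell_n}$. We write $\theta=(\theta_1,\dots,\theta_N)$.

\paragraph{Technology.}
A \emph{technology} is a finite set $A$ of outcomes. Outcome $a$ gives participant $n$ a vector of attributes $x_n(a)\in\R^{\ell_n}$ and gives the platform $R(a)\in\R$, its outside revenue net of costs. If participant $n$ pays $T_n$, her utility is $\theta_n\cdot x_n(a)-T_n$, and profit is $R(a)+\sum_nT_n$. Some outcome $a_0$ has $x_n(a_0)=0$ for all $n$. For any $z\in\prod_n\R^{\ell_n}$, in the support of the types or not, define
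\[
V_a(z):=R(a)+\sum_n z_n\cdot x_n(a),\qquad V(z):=\max_{a\in A}V_a(z).
\]
An outcome is \emph{efficient at $z$} if it attains this maximum. First-best surplus is $W:=\E V(\theta)$.

\paragraph{Items and Ads.}
We have two applications in mind. On a \emph{one-sided platform}, $N=1$, and the participant stands for a unit mass of consumers. As in IJK, item $i$ has quality $q(i)\ge0$, and ad $j$ has revenue $r(j)$ and disutility $d(j)$. An outcome, or contract, is a set of items, some of which carry an ad. Let $Q$, $D$, and $R$ be its total quality, disutility, and ad revenue. IJK take $x=Q-D$. The \emph{two-dimensional model} takes $\theta=(\theta^q,\theta^d)$ and $x=(Q,-D)$. One may also give the consumer a separate value for every item-ad pair.

On a \emph{multi-sided platform}, the participants are consumers, advertisers, and possibly the creators of the items. An \emph{impression} delivers one item, with or without an ad, to one consumer. It adds a fixed amount to $R$ and fixed vectors to the attributes of its consumer, advertiser, and creator. An outcome is a feasible set of impressions. We require only that subsets of feasible sets be feasible, which allows slot limits, frequency caps, and exclusivity clauses.

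\paragraph{Mechanism Design.}
A mechanism specifies a lottery $\sigma(\cdot|\theta)$ over $A$ and interim payments $T_n(\theta_n)$. Let $X_n(\theta_n):=\E[\sum_a\sigma(a|\theta)x_n(a)\mid\theta_n]$. Incentive compatibility and individual rationality require
\begin{equation}\label{eq:ic}
\theta_n\cdot X_n(\theta_n)-T_n(\theta_n)\ \ge\ \max\{0,\ \theta_n\cdot X_n(\theta_n')-T_n(\theta_n')\}
\end{equation}
for every $n$ and all $\theta_n,\theta_n'$ in a set of probability one.\footnote{Any remaining type in the support can be assigned a limit of the interim lotteries and payments of nearby types. This does not affect profit.} Let $\Pi$ be the supremum of expected profit subject to \eqref{eq:ic}.

\subsection{Discussion of Assumptions}

\paragraph{Log-Concavity.}
The coordinates of one participant's type may be correlated with either sign. The assumption covers nondegenerate normal distributions, uniform distributions on convex bodies, products of exponential or logistic distributions, and their truncations to convex sets. Section~\ref{sec:s} allows heavier tails.

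\paragraph{Instruments.}
As in IJK, payments may be negative. We take consumption to be contractible. We do not treat price floors, free disposal, or correlation across participants. Unlike IJK, we allow lotteries. Section~\ref{sec:comp} covers deterministic menus on a one-sided platform.

\section{Optimal Mechanism}\label{sec:opt}

\subsection{Representative Virtual Values}

Fix a participant and drop her index. Call a pair of measurable functions $(X,T)$ \emph{implementable} if $X$ is square integrable and \eqref{eq:ic} holds. This notion does not refer to any technology.

\begin{definition}
A square-integrable function $v$ from types to $\R^\ell$ is a \emph{virtual value} if $\E T\le\E[v\cdot X]$ for every implementable $(X,T)$. It is \emph{representative} if
\[
\Pr(v(\theta)\in B)\ \ge\ \frac1e\,\Pr(\theta\in B)\qquad\text{for every Borel set }B\subseteq\R^\ell .
\]
\end{definition}

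The identity is a virtual value by individual rationality. In one dimension, so is the function $\theta-\frac{1-F(\theta)}{f(\theta)}$ of \citet{myerson}, when it is square integrable. Given one virtual value for each participant, write $v(\theta)=(v_1(\theta_1),\dots,v_N(\theta_N))$. Every mechanism that satisfies \eqref{eq:ic} has
\begin{equation}\label{eq:weak}
\text{expected profit}\ \le\ \E\sum_a\sigma(a|\theta)V_a(v(\theta))\ \le\ \E V(v(\theta)).
\end{equation}
In the two-dimensional model, $V(v(\theta))$ is the value of IJK's item-ad matching problem with virtual ad profits $r(j)-v^d(\theta)d(j)$. The difficulty is that the virtual values that make \eqref{eq:weak} tight are unknown, and they change whenever the items or ads do.

\subsection{Structure of the Optimal Mechanism}

We start with a pricing problem for one participant. Take a finite set $A$ of options with distinct attribute vectors $x(a)$ and a nonempty set $O\subseteq A$ of outside options. For $R\in\R^A$, let
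\[
w(R):=\E\max_{a\in A}\,[\theta\cdot x(a)+R_a],
\]
and let $D_a(R)$ be the probability that $a$ attains the maximum. If the seller offers each $a\notin O$ at price $m_a-R_a$, her margins are $m$ and her demands are $D(R-m)$. Her optimal profit is
\[
P(R):=\sup\{m\cdot D(R-m):\ m\in\R^A,\ m_a=0\text{ for }a\in O\}.
\]

\begin{lemma}\label{lem:price}
If $R'\ge R$, with equality on $O$, then $P(R')-P(R)\ge\frac1e[w(R')-w(R)]$.
\end{lemma}

To see the idea, suppose that the optimum is smooth and all demands are positive. Because $D=\nabla w$ has a symmetric Jacobian, the first-order condition for $m_a$ says that $\log D_a(R-tm)$ has slope $-1$ at $t=1$. This function of $t$ is concave, so $D_a(R)\le eD_a(R-m)$, and the envelope theorem gives the claim. The proof in Appendix~\ref{app:A} needs neither smoothness nor positive demands.

We use the lemma to establish our first main result.

\begin{theorem}\label{thm:main}
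For every technology, an optimal mechanism exists, and
\[
\Pi=\inf\big\{\E V(v(\theta)):\ v_1,\dots,v_N\text{ are representative virtual values}\big\}.
\]
\end{theorem}

The proof, in Appendix~\ref{app:B}, has three steps. First, we replace $V$ with a smooth, strongly convex approximation and minimize expected virtual surplus over all virtual values. Holding the others' virtual values fixed, each participant's then solves the dual of a one-buyer problem. Second, we add a small bump at a point $z$ to the surplus function of that problem. The bump amounts to a cost reduction that is useful only to types near $z$. Its social value is proportional to the mass of types near $z$, and its private value is bounded in the same way by the mass of virtual values near $z$. Lemma~\ref{lem:price} compares the two. Third, we remove the approximation.

The usual regularity conditions do not deliver the theorem, even in one dimension.

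\begin{example}\label{ex:mhr}
Let $N=1$ and let $\theta$ have density $1/2$ on $[0,0.8)$ and $3$ on $[0.8,1]$. The hazard rate is increasing, but Myerson's virtual value $v$ jumps from $-0.4$ to $0.6$ at $\theta=0.8$. With the outcomes $(x,R)=(0,0)$ and $(1,-0.3)$, a price of $0.8$ earns $0.3=\E V(v(\theta))$. Now add the outcome $(0.5,-0.1)$. It raises $V(z)$ exactly for $z\in(0.2,0.4)$. First-best surplus therefore rises strictly, but by \eqref{eq:weak} profit does not.
\end{example}

\section{Application: Distortions in Platform Menus}

Theorem~\ref{thm:main} does not assert that the infimum is attained. It nevertheless imposes exact restrictions on every optimal mechanism. Take a set $E\subseteq A$ of outcomes and a group $G$ of participants. Say that $\theta_G$ \emph{calls for} $E$ if, for every vector $z_{-G}$, all outcomes that are efficient at $(\theta_G,z_{-G})$ lie in $E$.

\begin{corollary}\label{cor:shares}
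Every optimal mechanism selects an outcome in $E$ with probability at least $e^{-|G|}\Pr(\theta_G\text{ calls for }E)$.
\end{corollary}

Consider a one-sided platform, and identify contracts that have the same $x$ and $R$. The efficient contract is then unique almost surely. If a set of contracts has market share $\alpha$ in the first best, applying the corollary to this set and its complement shows that its share under any optimal mechanism lies in
\[
\Big[\frac{\alpha}{e},\ 1-\frac{1-\alpha}{e}\Big].
\]
The set can be the ad-free contracts, the contracts with full access, or a single assignment of ads to items. For example, if efficiency calls for half of the consumers to receive content without ads, at least $18$ percent do.

Screening may thus add inefficient contracts to the menu, but it never removes an efficient one. The statement concerns how often a contract is sold rather than who buys it. With uniform types in IJK's model, the contract that is efficient for type $z$ goes to type $(1+z)/2$.

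\section{Platform's Innovation Incentives}\label{sec:innov}

An \emph{innovation} is a change to a technology whose surplus function satisfies $V'(z)\ge V(z)$ for all $z$. Any change that adds outcomes or raises $R$ qualifies. Its private value is $\Pi'-\Pi$, and its first-best value is $W'-W$.

\begin{theorem}\label{thm:innov}
Let $G$ be a random group that includes each participant with probability $1/e$, independently across participants and of $\theta$. Every innovation satisfies
\[
\Pi'-\Pi\ \ge\ \E\Big[\inf_{z_{-G}}\ (V'-V)(\theta_G,z_{-G})\Big].
\]
\end{theorem}

\begin{proof}
Fix $\delta>0$. By Theorem~\ref{thm:main}, there are representative virtual values with $\E V'(v(\theta))\le\Pi'+\delta$. The same virtual values bound profit under the old technology, by \eqref{eq:weak}. Hence
\[
\Pi'-\Pi+\delta\ \ge\ \E\,(V'-V)(v(\theta)).
\]
Let $\mu_n$ be the distribution of $\theta_n$. Representativeness means that $v_n(\theta_n)$ has distribution $\frac1e\mu_n+(1-\frac1e)\nu_n$ for some probability measure $\nu_n$. By independence, $v(\theta)$ is distributed as $(\theta_G,\zeta_{-G})$, where the $\zeta_n\sim\nu_n$ are drawn independently. Bound the integrand below by its infimum over $\zeta_{-G}$, and let $\delta\to0$.
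\end{proof}

\begin{corollary}\label{cor:k}
Suppose that $V'-V$ is a finite sum of nonnegative measurable functions, each depending on the types of at most $k$ participants. Then
\[
\Pi'-\Pi\ \ge\ e^{-k}\,(W'-W).
\]
In particular, a one-sided platform captures at least $1/e$ of the first-best value of every innovation.
\end{corollary}

\begin{proof}
The infimum in Theorem~\ref{thm:innov} is at least the sum of the terms whose participants all belong to $G$. Each term has this property with probability at least $e^{-k}$.
\end{proof}

For instance, if the platform chooses separately for each consumer-advertiser pair whether and in what format to show the ad, then any new format satisfies the corollary with $k=2$. The next example shows that $e^{-k}$ is the best constant for every $k$. Consequently, $1/e$ cannot be raised in either theorem.

\begin{example}\label{ex:sharp}
There are $k$ participants with standard exponential types, so $\theta_n-1$ is a virtual value. Initially only $a_0$ is available, with $R(a_0)=0$. The innovation adds an outcome with $x_n=1$ for all $n$ and $R=-c$. Let $\Gamma=\sum_n\theta_n$. Then $W'-W=\E(\Gamma-c)^+$, and $\Pi'-\Pi\le\E(\Gamma-k-c)^+$ by \eqref{eq:weak}. As $c\to\infty$, we have $\E(\Gamma-c)^+\sim c^{k-1}e^{-c}/(k-1)!$, so the ratio tends to $e^{-k}$.
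\end{example}

When advertisers compete for slots, the efficient use of a slot depends on all of their types. Theorem~\ref{thm:innov} still yields a bound that does not deteriorate with their number. Define a \emph{new service} as a collection of new impressions with its own feasible sets, closed under taking subsets, any of which can be combined with any old outcome.

\begin{proposition}\label{prop:multi}
On a multi-sided platform, let $k=3$ if creators are participants and $k=2$ otherwise. Every new service satisfies $\Pi'-\Pi\ge e^{-k}(W'-W)$.
\end{proposition}

\begin{proof}
Here $(V'-V)(z)$ is the largest surplus of a feasible set of new impressions. Take a set that is efficient at $\theta$. Each of its impressions has nonnegative surplus, since it could be deleted. Keep the impressions whose participants all lie in $G$. The resulting set is feasible, and its surplus does not depend on $z_{-G}$. Each impression is kept with probability at least $e^{-k}$, so Theorem~\ref{thm:innov} gives the claim.
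\end{proof}

We now return to content quality. Suppose qualities rise from $q$ to $q'\ge q$, and let $\Delta:=\sum_i[q'(i)-q(i)]>0$. If the new versions replace the old ones, as in IJK, then $V'$ can fall below $V$ at negative tastes for quality. No consumer has such a taste, but virtual values do, and so the change need not be an innovation in our sense. If the platform can deliver either version, Corollary~\ref{cor:k} applies. In this special case a direct argument gives more. Let $M:=\sup_{p\ge0}p\Pr(\theta^q\ge p)$. A platform without ads optimally posts one price for all items \citep{myerson}, so it gains exactly $M\Delta$.

\begin{proposition}\label{prop:quality}
In the two-dimensional model, suppose that old versions remain available. Then $\Pi'-\Pi\ge M\Delta$ for every set of ads. Log-concavity is not needed.
\end{proposition}

\begin{proof}
Take any mechanism for the old qualities and any $p\ge0$. Charge the types with $\theta^q\ge p$ an extra $p\Delta$. Whenever such a type draws a contract of total quality $Q$, replace it with probability $\Delta/(\sum_iq'(i)-Q)\le1$ by the contract with the same ads and all items in their new versions. Her expected quality rises by $\Delta$, and her ads are unchanged. The new interim rule is the sum of two implementable rules and is thus implementable. Profit rises by $p\Delta\Pr(\theta^q\ge p)$.
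\end{proof}

Even under replacement, IJK's ranking depends on types being one-dimensional.

\begin{example}
Let $\theta^q\sim U[0,1]$ and $\theta^d\sim U[0,20]$ be independent. There is one ad, with $r=1$ and $d=1/20$, and one item, whose quality rises from $1/20$ to $1$. Without the ad, the gain is $0.2375$. With the ad, integration by parts in $\theta^d$ shows that $(\theta^q,2\theta^d)$ is a virtual value. Profit before the upgrade is therefore at most $\E\theta^q/20+\E(1-\theta^d/10)^+=0.275$. After the upgrade, selling the item with the ad at price $\sqrt{2/3}-1$ earns $(2/3)^{3/2}>0.544$. The gain exceeds $0.269$, so advertising strictly raises the return to quality.
\end{example}

\section{Policy Implications}

We note three implications for a one-sided platform. First, the platform adopts every innovation whose first-best value exceeds $e$ times its cost, whatever its business model. A subsidy that covers $1-1/e$ of the cost, about $63$ percent, makes every efficient innovation profitable. No smaller rate does so in general. Such a subsidy may also induce inefficient projects, as we give no upper bound on private returns.

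Second, a ban on an ad format, such as the loudness rule that IJK discuss, undoes an innovation. It lowers first-best surplus by at most $e$ times the profit that the platform loses.

Third, whether ads push the return to quality below that of a subscription platform depends on whether the platform can keep inferior versions. This seems easier for picture resolution than for the accuracy of reporting. A rule that requires equal quality across tiers can bring back the disincentive that IJK identify.

\section{Extensions}

\subsection{Other Degrees of Concavity}\label{sec:s}

Suppose a type in $\R^\ell$ has a finite second moment and a density $f$ that is $\gamma$-concave on a convex support, with $\gamma>-1/(\ell+1)$. That is, $f^\gamma$ is concave if $\gamma>0$ and convex if $\gamma<0$, while $\gamma=0$ means log-concave and $\gamma=\infty$ means constant. Set
\[
s:=\frac{\gamma}{1+\gamma\ell},\qquad \kappa:=(1+s)^{-1/s},
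\]
with $s=1/\ell$ if $\gamma=\infty$ and $\kappa=1/e$ if $s=0$. Lemma~\ref{lem:price} and both theorems hold with this participant's $1/e$ replaced by $\kappa$, and the Appendix proves them in this form. For a multivariate $t$ distribution with $\nu>2$ degrees of freedom, $\kappa=(1-1/\nu)^\nu$. For a uniform distribution on a convex body, $\kappa=(\ell/(\ell+1))^\ell$.

\subsection{A Continuum of Products}

In the model of \citet{rc}, a monopolist supplies any $x\in\R^\ell$ at cost $C(x)$. Let $C$ be strongly convex with a Lipschitz gradient. Its conjugate $S$ has the same properties, and the efficient product is $\nabla S(\theta)$. Let $v$ minimize $\E S(v)$ over virtual values. Every implementable rule earns at most $\E[v\cdot X-C(X)]\le\E S(v)$, with equality only if $X=\nabla S(v)$. Lemma~\ref{lem:smooth} in the Appendix shows that this allocation attains the bound and that
\[
\Pr(X(\theta)\in B)\ \ge\ \kappa\Pr(\nabla S(\theta)\in B)\qquad\text{for every Borel set }B.
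\]
As a check, take uniform types on a unit square and $C(x)=|x|^2/2$, so that $\kappa=4/9$. Where there is no bunching, the indirect utility $u$ has Laplacian $3$. Its Hessian determinant is then at most $9/4$, and the density of the products sold there is indeed at least $4/9$.

\subsection{Deterministic Menus and Competition}\label{sec:comp}

Suppose that one-sided platforms post finite deterministic menus, each consumer takes at most one contract, and distinct contracts have distinct attribute vectors. Fix the rivals' menus. In Lemma~\ref{lem:price}, let $O$ consist of the null contract and the rivals' contracts, with $R_a$ equal to minus the price. A newly added contract is handled by letting its initial $R_a$ tend to $-\infty$. Adding contracts or raising their revenues then increases a platform's best-response profit by at least
\[
\tfrac1e\,\E\big[\max\{V'(\theta),o(\theta)\}-\max\{V(\theta),o(\theta)\}\big],
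\]
where $o(\theta)$ is the utility from the best option in $O$. The bracket is nonincreasing in $o(\theta)$. If no rival offers a contract at a loss, $o(\theta)$ is at most the largest surplus the rivals can create. The platform's gain, at the rivals' given menus, is then at least $1/e$ of the increase in the whole industry's first-best surplus. Without rivals, this is the one-sided bound for deterministic menus.

\section{Conclusion}

Under log-concavity, the virtual values of any multidimensional screening problem in our class contain a $1/e$ copy of the type distribution. This fact limits how far a platform distorts the mix of content and ads, and it gives a sharp lower bound on the platform's return to innovation. We have not found the optimal mechanism in closed form. Whether similar bounds hold with price floors or under dominant-strategy incentive constraints remains open.

\appendix
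\numberwithin{equation}{section}
\begin{center}\LARGE\textbf{Appendix}\end{center}

\noindent We work under the assumptions of Section~\ref{sec:s}. The main text is the case $s=0$, $\kappa=1/e$. Let $\mu$ be a participant's type distribution and $\Theta$ the interior of its support. We use three properties. First, $\mu$ has a finite second moment. Second, $\Theta$ is convex with $\mu(\Theta)=1$, and the density is positive and continuous on $\Theta$. Third, by the theorems of \citet{prekopa} and \citet{borell}, any convex sets $B,B'$ of positive measure and any $\lambda\in(0,1)$ satisfy
\[
\mu(\lambda B+(1-\lambda)B')\ \ge\ \big[\lambda\mu(B)^s+(1-\lambda)\mu(B')^s\big]^{1/s},\tag{PB}\label{PB}
\]
where the right side is $\mu(B)^\lambda\mu(B')^{1-\lambda}$ if $s=0$.

\section{Proof of Lemma~\ref{lem:price}}\label{app:A}

Ties have probability zero, so the convex function $w$ is continuously differentiable with gradient $D$. Both $w$ and $D$ extend continuously to vectors that equal $-\infty$ at some options outside $O$; such options are simply unavailable. All margin vectors below vanish on $O$. The value $P(R)$ is finite, because $m\cdot D(R-m)\le w(R)-w(R-m)$ and the outside options bound $w(R-m)$ from below.

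\paragraph{Step 1: A differentiable objective.}
Fix $\lambda\in(0,1)$ and define
\[
H(m,R):=\frac{w(R-\lambda m)-w(R-m)}{1-\lambda},\qquad J(R):=\sup_mH(m,R).
\]
The function $t\mapsto w(R-tm)$ is convex with derivative $-m\cdot D(R-tm)$. Thus
\[
m\cdot D(R-m)\ \le\ H(m,R)\ \le\ m\cdot D(R-\lambda m)\ \le\ P(R)/\lambda,
\]
and therefore
\begin{equation}\label{eq:sandwich}
P(R)\le J(R)\le P(R)/\lambda .
\end{equation}

\paragraph{Step 2: A maximizer exists.}
We claim that replacing negative margins by zero does not lower $H$. Fix $\theta$. Let $\alpha_t$ and $\beta_t$ be the maxima of $\theta\cdot x(a)+R_a-tm_a$ over the options with $m_a\ge0$ and with $m_a<0$, respectively. Then $\alpha_\lambda\ge\alpha_1$ and $\beta_0\le\beta_\lambda\le\beta_1$. The function $\beta\mapsto\max\{\alpha_\lambda,\beta\}-\max\{\alpha_1,\beta\}$ is nonincreasing, so
\begin{align*}
\max\{\alpha_\lambda,\beta_\lambda\}-\max\{\alpha_1,\beta_1\}
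&\le\max\{\alpha_\lambda,\beta_\lambda\}-\max\{\alpha_1,\beta_\lambda\}\\
&\le\max\{\alpha_\lambda,\beta_0\}-\max\{\alpha_1,\beta_0\}.
\end{align*}
Taking expectations proves the claim. By continuity, $J(R)$ is attained at some $m$ in the compact set $[0,\infty]^{A\setminus O}$.

\paragraph{Step 3: Demands at a maximizer.}
Fix $a\notin O$. Let $m(t)$ be $m$ with its $a$-th coordinate replaced by $t\in(-\infty,\infty]$, and put
\[
\xi(t):=D_a(R-m(t)),\qquad\eta(t):=D_a(R-\lambda m(t)).
\]
For finite $t$,
\begin{equation}\label{eq:dH}
\frac{d}{dt}H(m(t),R)=\frac{\xi(t)-\lambda\eta(t)}{1-\lambda}.
\end{equation}
Hence $\xi(m_a)=\lambda\eta(m_a)$. This is the first-order condition if $m_a$ is finite, and both sides are zero otherwise. Define
\[
\kappa_\lambda:=\Big(\frac{1-\lambda}{1-\lambda^{1+s}}\Big)^{1/s}\ \text{ if }s\ne0,\qquad\kappa_\lambda:=\lambda^{\lambda/(1-\lambda)}\ \text{ if }s=0 .
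\]
Then $\kappa_\lambda\in(0,1)$, and $\kappa_\lambda\to\kappa$ as $\lambda\to1$. We show that
\begin{equation}\label{eq:demand}
\eta(m_a)\ge\kappa_\lambda D_a(R).
\end{equation}

We may assume $D_a(R)>0$. Let $B$ and $B'$ be the convex sets of vectors in $\R^\ell$ for which $a$ is a best option at $R-m(t)$ and at $R$, respectively. Averaging the defining inequalities shows that $a$ is a best option at $R-\lambda m(t)$ on all of $\lambda B+(1-\lambda)B'$. Suppose that $\xi(t)>0$ and $\xi(t)\ge\lambda\eta(t)$. Then \eqref{PB} gives $\eta(t)>0$ and
\[
\eta(t)\ge\big[\lambda(\lambda\eta(t))^s+(1-\lambda)D_a(R)^s\big]^{1/s},
\]
which rearranges to $\eta(t)\ge\kappa_\lambda D_a(R)$. Consequently, whenever $\eta(t)<\kappa_\lambda D_a(R)$, either $\xi(t)=0$ or $\xi(t)<\lambda\eta(t)$. In both cases the derivative \eqref{eq:dH} is nonpositive, and it is negative if $\eta(t)>0$.

Now suppose that \eqref{eq:demand} fails. The function $\eta$ is continuous and nonincreasing, and it tends to $1$ as $t\to-\infty$. So there is $t_0<m_a$ with $0<\eta(t_0)<\kappa_\lambda D_a(R)$. Then $H(m(t),R)$ is nonincreasing on $[t_0,m_a]$ and strictly decreasing near $t_0$. This contradicts the optimality of $m$ and proves \eqref{eq:demand}.

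\paragraph{Step 4: Integration.}
By Step 3, at any maximizer and for any $a\notin O$,
\[
\frac{\partial H}{\partial R_a}(m,R)=\frac{\eta(m_a)-\xi(m_a)}{1-\lambda}=\eta(m_a)\ \ge\ \kappa_\lambda\frac{\partial w}{\partial R_a}(R).
\]
Let $R^t:=R+t(R'-R)$. The function $H$ is Lipschitz in $R$ uniformly in $m$, so $t\mapsto J(R^t)$ is Lipschitz. It lies above $t\mapsto H(m,R^t)$ and touches it wherever $m$ is a maximizer. Its derivative, where it exists, is therefore at least $\kappa_\lambda\frac{d}{dt}w(R^t)$. Integrating gives $J(R')-J(R)\ge\kappa_\lambda[w(R')-w(R)]$. Letting $\lambda\to1$ and using \eqref{eq:sandwich}, we obtain $P(R')-P(R)\ge\kappa[w(R')-w(R)]$.\hfill$\square$

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:shares}}\label{app:B}

\subsection{Two Lemmas for One Participant}

Write $L^2=L^2(\mu;\R^\ell)$. The set $\VV\subseteq L^2$ of virtual values is closed and convex, and it contains the identity. A \emph{finite menu} is a finite set of pairs $(x,p)\in\R^\ell\times\R$ that includes $(0,0)$. Optimal choice from a finite menu defines an implementable rule.

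We use two facts about finite convex functions on an open convex set \citep[Theorems 10.9 and 24.5]{rock}. A pointwise bounded sequence has a subsequence that converges to a finite convex function. Along any sequence that converges pointwise to a finite function, the gradients converge almost everywhere.

\begin{lemma}\label{lem:dual}
For $X\in L^2$ and $\tau\in\R$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is $T$ such that $(X,T)$ is implementable and $\E T\ge\tau$.
\item[(ii)] There are finite menus whose rules $(X^K,T^K)$ satisfy $X^K\to X$ in $L^2$ and $\liminf_K\E T^K\ge\tau$.
\item[(iii)] $\tau\le\E[v\cdot X]$ for every $v\in\VV$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i) implies (ii).} Let $\Theta_0$ be a set of probability one on which \eqref{eq:ic} holds. The function $u:=\theta\cdot X-T$ is nonnegative on $\Theta_0$ and integrable. For $L>0$, define
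\[
u^L(\theta):=\max\Big\{0,\ \sup\{\theta\cdot X(\theta')-T(\theta'):\theta'\in\Theta_0,\ |X(\theta')|\le L\}\Big\}.
\]
This function is convex and $L$-Lipschitz, and $u^L\le u$ on $\Theta_0$. At points of $\Theta_0$ where $|X|\le L$, the vector $X$ is a subgradient of $u^L$, so $\nabla u^L=X$ at almost all of them. Where $|X|>L$, we have $|\nabla u^L|\le|X|$. Hence $\nabla u^L\to X$ in $L^2$ as $L\to\infty$.

For fixed $L$, take a sequence that is dense in the set of pairs $(X(\theta'),T(\theta'))$ in the supremum. Its first $K$ terms, together with $(0,0)$, form a finite menu with indirect utility $u^{L,K}$. As $K\to\infty$, $u^{L,K}$ increases to $u^L$. The gradients are bounded by $L$, so they converge in $L^2$. The expected payment from this menu is at least $\E[\theta\cdot\nabla u^{L,K}]-\E u$. A diagonal sequence gives (ii).

\emph{(ii) implies (i).} The indirect utilities $u^K$ are convex and nonnegative, and $\limsup_K\E u^K\le\E[\theta\cdot X]-\tau$. The value of a convex function at the center of a ball is at most its average over the ball, and the density is bounded away from zero on closed balls in $\Theta$. So $(u^K)$ is pointwise bounded on $\Theta$, and a subsequence converges to a convex $u\ge0$. Convergence of gradients gives $\nabla u=X$ almost everywhere. Then $T:=\theta\cdot X-u$ makes $(X,T)$ implementable, and $\E T\ge\tau$ by Fatou's lemma.

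\emph{(i) is equivalent to (iii).} One direction is the definition of $\VV$. For the other, let $Z$ be the set of pairs $(X,\tau)$ that satisfy (i). It is a convex cone, and it is closed by (ii). If $(X,\tau)\notin Z$, separation yields $(g,\beta)\in L^2\times\R$ with
\[
\beta\tau-\E[g\cdot X]\ >\ 0\ \ge\ \beta\tau'-\E[g\cdot X']\qquad\text{for all }(X',\tau')\in Z.
\]
Because $(0,-1)\in Z$, we have $\beta\ge0$. Adding a small positive multiple of $(\theta,1)$ to $(g,\beta)$ preserves both inequalities, so we may take $\beta>0$. Then $g/\beta$ is a virtual value that violates (iii).
\end{proof}

By (iii), the cone $Z$ is weakly closed.

\begin{lemma}\label{lem:smooth}
Let $S:\R^\ell\to\R$ be strongly convex with a Lipschitz gradient, let $v$ minimize $\E S(v(\theta))$ over $\VV$, and let $X:=\nabla S(v)$. Then $(X,\E[v\cdot X])\in Z$, and $\Pr(v(\theta)\in B)\ge\kappa\mu(B)$ for every Borel set $B$.
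\end{lemma}

\begin{proof}
We have $X\in L^2$, and the first-order condition is $\E[v\cdot X]\le\E[v'\cdot X]$ for all $v'\in\VV$. Lemma~\ref{lem:dual} gives the first claim.

Let $z^*$ be the minimizer of $S$. Let $g\ge0$ be smooth with compact support in $\R^\ell\setminus\{z^*\}$. For small $\delta>0$, the function $S':=S+\delta g$ is strongly convex. Let $C$ and $C'$ be the convex conjugates of $S$ and $S'$. They are finite, continuous, and of at most quadratic growth, and their conjugates are $S$ and $S'$. Moreover, $C'\le C$ and $C'(0)=-S(z^*)=C(0)$.

Apply Lemma~\ref{lem:dual}(ii) to $(X,\E[v\cdot X])$ to obtain finite menus. Convergence in $L^2$ and quadratic growth imply $\E C(X^K)\to\E C(X)$. Therefore
\begin{equation}\label{eq:lower}
\liminf_K\E[T^K-C(X^K)]\ \ge\ \E[v\cdot X-C(X)]=\E S(v).
\end{equation}

Choose increasing finite sets $A_K\subset\R^\ell$ with dense union such that $A_K$ contains the attribute vectors of the $K$-th menu. Consider the pricing problem of Lemma~\ref{lem:price} with options $A_K$, outside option $O=\{0\}$, and revenue vectors $R=-C$ and $R'=-C'$ restricted to $A_K$. Denote its values by $P_K$ and $w_K$. The lemma gives
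\begin{equation}\label{eq:finite}
P_K(R')-P_K(R)\ \ge\ \kappa\,[w_K(R')-w_K(R)].
\end{equation}

Margins $m$ correspond to prices $p_x=m_x+C(x)-C(0)$, which have $p_0=0$ and yield $\E[T-C(X)]=m\cdot D(R-m)-C(0)$. In the $K$-th menu, keep the lowest price of each attribute vector and then raise all prices equally until $p_0=0$. This changes no choices and lowers no payment. Letting the prices of the other elements of $A_K$ tend to infinity, we see that
\[
P_K(R)-C(0)\ \ge\ \E[T^K-C(X^K)].
\]
On the other hand, every implementable $(\hat X,\hat T)$ satisfies $\E[\hat T-C'(\hat X)]\le\E[v\cdot\hat X-C'(\hat X)]\le\E S'(v)$. Hence
\[
P_K(R')-C(0)\ \le\ \E S'(v).
\]
With \eqref{eq:lower}, these bounds show that the left side of \eqref{eq:finite} has limit superior at most $\delta\,\E g(v(\theta))$. By monotone convergence, $w_K(R)\to\E S(\theta)$ and $w_K(R')\to\E S'(\theta)$. We conclude that
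\[
\E g(v(\theta))\ \ge\ \kappa\,\E g(\theta).
\]
As $g$ is arbitrary, the distribution of $v(\theta)$ is at least $\kappa\mu$ on Borel subsets of $\R^\ell\setminus\{z^*\}$. Since $\mu(\{z^*\})=0$, the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\VV_n$, $Z_n$, and $\kappa_n$ refer to participant $n$. For $\varepsilon\in(0,1)$, define
\[
V^\varepsilon(z):=\varepsilon\log\sum_{a\in A}e^{V_a(z)/\varepsilon}+\frac\varepsilon2|z|^2 .
\]
The functional $(v_1,\dots,v_N)\mapsto\E V^\varepsilon(v(\theta))$ is continuous and strongly convex on the product of the participants' $L^2$ spaces. It thus has a minimizer $v^\varepsilon$ on the nonempty closed convex set $\prod_n\VV_n$. Comparing $v^\varepsilon$ with the identity gives
\[
R(a_0)+\frac\varepsilon2\E|v^\varepsilon|^2\ \le\ W+\varepsilon\log|A|+\frac\varepsilon2\E|\theta|^2 .
\]
So $\varepsilon\E|v^\varepsilon|^2$ is bounded, and $\varepsilon v^\varepsilon\to0$ in $L^2$ as $\varepsilon\to0$.

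For each $n$, let $S_n(z_n):=\E V^\varepsilon(z_n,v^\varepsilon_{-n}(\theta_{-n}))$. This function is strongly convex with a Lipschitz gradient. By independence, $v_n^\varepsilon$ minimizes $\E S_n(v_n(\theta_n))$ over $\VV_n$. Lemma~\ref{lem:smooth} shows that $v_n^\varepsilon$ is representative, with constant $\kappa_n$, and that $(X_n^\varepsilon,\tau_n^\varepsilon)\in Z_n$, where
\[
X_n^\varepsilon:=\nabla S_n(v_n^\varepsilon),\qquad\tau_n^\varepsilon:=\E[v_n^\varepsilon\cdot X_n^\varepsilon].
\]

Let $\sigma^\varepsilon(a|\theta)$ be the lottery proportional to $\exp(V_a(v^\varepsilon(\theta))/\varepsilon)$. For any lottery rule $\sigma$, write $X_n[\sigma]$ for its interim allocation and $R[\sigma]:=\E\sum_a\sigma(a|\theta)R(a)$. Differentiating $S_n$ gives
\begin{equation}\label{eq:X}
X_n^\varepsilon=X_n[\sigma^\varepsilon]+\varepsilon v_n^\varepsilon .
\end{equation}
At $z=v^\varepsilon(\theta)$, the sum $\sum_a\sigma^\varepsilon(a|\theta)V_a(z)$ equals $\varepsilon\log\sum_ae^{V_a(z)/\varepsilon}$ minus $\varepsilon$ times the entropy of $\sigma^\varepsilon(\cdot|\theta)$. It is therefore at least $V(z)-\varepsilon\log|A|$. Using \eqref{eq:X}, we obtain
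\begin{equation}\label{eq:profit}
\sum_n\tau_n^\varepsilon+R[\sigma^\varepsilon]
=\E\sum_a\sigma^\varepsilon(a|\theta)V_a(v^\varepsilon)+\varepsilon\E|v^\varepsilon|^2
\ \ge\ \E V(v^\varepsilon)-\varepsilon\log|A| .
\end{equation}

Each $\tau_n^\varepsilon\le\E[\theta_n\cdot X_n^\varepsilon]$ is bounded above. Their sum is bounded below by \eqref{eq:profit}, because $V\ge R(a_0)$. Hence there is a sequence $\varepsilon\to0$ along which each $\tau_n^\varepsilon$ converges to some $\tau_n$ and $\sigma^\varepsilon$ converges weakly in $L^2$ to some $\sigma$. Lottery rules form a closed convex set, so $\sigma$ is a lottery rule.

By \eqref{eq:X}, $X_n^\varepsilon$ converges weakly to $X_n[\sigma]$. Since $Z_n$ is weakly closed, $(X_n[\sigma],\tau_n)\in Z_n$. Thus $\sigma$ satisfies \eqref{eq:ic} with payments such that $\E T_n\ge\tau_n$. By \eqref{eq:profit}, the profit of this mechanism is at least $\limsup\E V(v^\varepsilon)$ along the sequence. By \eqref{eq:weak}, $\E V(v)\ge\Pi$ for every profile of virtual values, including each $v^\varepsilon$. The mechanism is therefore optimal, and $\E V(v^\varepsilon)\to\Pi$.\hfill$\square$

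\medskip
With constants $\kappa_n$, the proof of Theorem~\ref{thm:innov} in the text applies unchanged when $G$ includes participant $n$ with probability $\kappa_n$.

\subsection{Proof of Corollary~\ref{cor:shares}}

We may assume $E\ne A$. Define
\[
h(z_G):=\inf_{z_{-G}}\Big[V(z)-\max_{a\notin E}V_a(z)\Big].
\]
The bracket is continuous, nonnegative, and affine on each of finitely many polyhedra that cover the space. So $h$ is measurable and the infimum is attained. Hence $\theta_G$ calls for $E$ if and only if $h(\theta_G)>0$.

Take an optimal mechanism and $\delta,t>0$. By Theorem~\ref{thm:main}, there are representative virtual values with $\E V(v(\theta))\le\Pi+\delta$. By \eqref{eq:weak},
\[
\E\sum_a\sigma(a|\theta)\big[V(v(\theta))-V_a(v(\theta))\big]\le\delta .
\]
The term in brackets is nonnegative, and it is at least $t$ when $a\notin E$ and $h(v_G(\theta_G))\ge t$. That event thus has probability at most $\delta/t$. By independence and representativeness,
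\[
\Pr(a\in E)\ \ge\ \Pr\big(h(v_G(\theta_G))\ge t\big)-\frac\delta t\ \ge\ \Big(\prod_{n\in G}\kappa_n\Big)\Pr\big(h(\theta_G)\ge t\big)-\frac\delta t .
\]
Let $\delta\to0$ and then $t\to0$.\hfill$\square$

\end{document}
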